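\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\partial}
\newcommand{\op}{\bar\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
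\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Toeplitz operators without a spectral gap]{The spectral flow of a family of Toeplitz operators without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J30, 47B35, 19K56, 32A36}
\keywords{spectral flow, Toeplitz operator, Callias-type operator, Hardy inequality, pseudoconvex domain}

\begin{abstract}
Let $D$ be a graded Dirac operator on a complete Riemannian manifold. By a theorem of Braverman, the graded spectral flow of a loop of Toeplitz operators on $\ker D$ is the index of a Callias-type operator, provided that zero is isolated in the spectrum of $D$ and the differential of the symbol vanishes at infinity. We replace these two conditions by a Hardy inequality, whose weight near infinity is the logarithmic derivative of the symbol. If the Hardy constant at infinity is at most $1$, the formula holds whenever both sides are defined. For every larger constant it can fail. As an application, we extend the generalized bulk-edge correspondence to weighted Bergman spaces on arbitrary pseudoconvex domains.
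\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Guentner and Higson \cite{GH} derived the index theorem of Boutet de Monvel \cite{BdM} by comparing a Toeplitz operator with a Callias-type operator, and Bunke \cite{Bu00} carried this comparison over to complete Riemannian manifolds. Braverman \cite{Br} proved the corresponding formula for the spectral flow of a loop of self-adjoint Toeplitz operators, and showed that it contains the bulk-edge correspondence for topological insulators. His theorem has since been extended to $C^*$-algebra coefficients and all gradings by van den Dungen \cite{vdD}, and to a $\ZZ_2$-valued spectral flow by Braverman and Haj Saeedi Sadegh \cite{BH}.

In \cite{Bu00,Br,vdD,BH} zero is an isolated point of the spectrum of the Dirac operator. The arguments of \cite{Bu00,Br} combine this gap with the decay of the differential of the symbol, so that the symbol commutes with the projection onto the kernel modulo compact operators. In this note we prove the spectral flow formula without the gap, the decay, or the compactness, and we find the optimal constant in the inequality which replaces them.

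\subsection{A family of Toeplitz operators}
Let $D$ be the Dirac operator of a graded Dirac bundle over a complete manifold $M$, and let $P$ be the projection onto $\HH=\HH^+\oplus\HH^-=\ker D$. A loop $\f=\{f_t\}_{t\in S^1}$ of Hermitian matrix functions, invertible at infinity, defines Toeplitz operators $T^\pm_{f_t}=Pf_t|_{\HH^\pm}$ and a Callias-type operator $\B_{c\f}$ on $S^1\times M$. Theorem~2.10 of \cite{Br} says that, if $D$ has a gap and $df_t$ vanishes at infinity, then
\begin{equation}\label{E:main}
  \spf(T^+_{f_t})-\spf(T^-_{f_t})\ =\ \ind\B_{c\f}.
\end{equation}
The gap cannot simply be deleted from this statement. On the flat plane $\HH=0$, while the right-hand side takes every integer value.

\subsection{The Hardy constant of a symbol}
Instead of a gap we assume only that $\|w\|_{L^2(K)}\le C_K\|Dw\|$ for $w\perp\HH$ and every compact set $K$. This allows the spectrum of $D$ to be all of $\RR$. Let $\cl$ denote Clifford multiplication and put $\ell_f=\|f^{-1}\cl(df)\|$ pointwise. We define $\kappa(f)$ as the infimum of the constants $\kappa$ for which
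\[
  \|\ell_f\,w\|_{L^2(M\setminus K)}\ \le\ \kappa\,\|Dw\|,\qquad w\perp\HH,
\]
holds with some compact set $K$. Under the hypotheses of \cite{Br} one has $\kappa(f_t)=0$. Theorems~\ref{T:main} and~\ref{T:sharp} cover the whole range of $\kappa=\sup_t\kappa(f_t)$.
\begin{enumerate}
\item If $\kappa<1$, the Toeplitz operators are Fredholm and \eqref{E:main} holds.
\item If $\kappa=1$, they need not be Fredholm, but \eqref{E:main} holds whenever they are.
\item For $\kappa$ arbitrarily close to $1$, they can be Fredholm while the two sides of \eqref{E:main} differ by any prescribed integer.
\end{enumerate}
The result is new also when $D$ has a gap $\delta$. There the condition $df_t\to0$ is relaxed to $\limsup_{x\to\infty}\ell_{f_t}(x)\le\delta$, and $\delta$ cannot be replaced by a larger multiple of $\delta$.

In many applications $\HH^-=0$. If, in addition, $f_t^2=1$ near infinity, the threshold moves from $1$ to $\sqrt2$, and this value is again optimal (Theorem~\ref{T:sqrt2}). For $\HH^-=0$ and general symbols the threshold therefore lies in $[1,\sqrt2]$; we do not determine it.

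\subsection{Pseudoconvex domains}
The generalized bulk-edge correspondence \cite[Theorem~3.3]{Br} computes the spectral flow on the Bergman space of a smooth strongly pseudoconvex domain. Theorem~\ref{T:domain} gives the same formula on any pseudoconvex domain, with a strictly plurisubharmonic weight $\phi$, when $(\op f)f^{-1}$ has norm at most $\beta<1$ near the boundary with respect to the Levi form of $\phi$. On a bounded domain, every symbol which is smooth up to the boundary and invertible there satisfies this for $\phi=a|z|^2$ with $a$ large.

\subsection{The method}
We study $\lambda D+\gamma f_t$, where $\gamma$ is the grading. This operator appears in van den Dungen's appendix to \cite{Br}, and it is the untruncated spectral localizer of \cite{LS}. For small $\lambda$ its spectral flow is $\ind\B_{c\f}$. We write this spectral flow as the winding number of a finite determinant and let $\lambda\to\infty$. Weak convergence of resolvents is enough for the determinant to converge, which is why no gap is needed. The required uniform estimate is proved for symbols with $f^2=1$ near infinity. A matrix inequality (Lemma~\ref{L:matrix}) reduces the general case to this one with no loss in the constant, and its case of equality settles the endpoint $\kappa=1$. We work with complex coefficients only, and do not treat the Hilbert module setting of \cite{vdD}.

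\section{The main result}\label{S:main}

\subsection{The Dirac operator}
Let $E=E^+\oplus E^-$ be a graded Dirac bundle over a complete Riemannian manifold $M$, with Clifford action $\cl$ and grading operator $\gamma$. Its Dirac operator $D$ is self-adjoint in $H=L^2(M,E\otimes\CC^k)$. Let $P$ be the orthogonal projection onto $\HH=\ker D$, and put
\[
  Q=1-P,\qquad \W=\dom D\cap\HH^\perp .
\]
The space $D\W$ is dense in $\HH^\perp$. We write $\|\psi\|_X$ for the $L^2$-norm over $X\subset M$. By Rellich's lemma, if $\psi_n\to0$ weakly and $\|D\psi_n\|$ is bounded, then $\psi_n\to0$ \emph{locally}, that is, $\|\psi_n\|_K\to0$ for every compact $K$.

\begin{assumption}\label{A:1}
For every compact set $K\subset M$ there is a constant $C_K$ such that $\|w\|_K\le C_K\|Dw\|$ for all $w\in\W$.
\end{assumption}

This is a version, relative to the kernel, of Carron's non-parabolicity \cite{Car}. It holds if $D$ has a gap at zero.

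\subsection{Symbols and Toeplitz operators}
A \emph{symbol} is a smooth map $f:M\to\Herm(k)$ such that $f$ and $df$ are bounded, and $f^{-1}$ exists and is bounded outside a compact set $K_0$. A \emph{loop of symbols} $\f=\{f_t\}$ is a map with the same properties on $S^1\times M$. The Toeplitz operator of $f$ is $T_f=Pf|_\HH=T_f^+\oplus T_f^-$.

Multiplication by $f$ preserves $\dom D$, and $W_f:=[D,f]=\cl(df)$ is an odd skew-Hermitian bundle map. Thus $\gamma W_f$ is Hermitian, and
\begin{equation}\label{E:square}
  \|(\lambda D+\gamma f)\psi\|^2\ =\ \lambda^2\|D\psi\|^2+\|f\psi\|^2-\lambda\la\gamma W_f\psi,\psi\ra ,
  \qquad\lambda\in\RR,\ \psi\in\dom D.
\end{equation}

\begin{definition}\label{D:kappa}
For $x\notin K_0$ let $\ell_f(x)=\|f(x)^{-1}W_f(x)\|$. For compact $K\supset K_0$ put
\[
  \kappa_K(f)=\sup\big\{\|\ell_fw\|_{M\setminus K}:\ w\in\W,\ \|Dw\|\le1\big\}\in[0,\infty].
\]
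The \emph{Hardy constant} of $f$ is $\kappa(f)=\inf_K\kappa_K(f)$.
\end{definition}

\subsection{The Callias-type operator}
As in \cite{Br}, a loop of symbols defines the operator
\[
  \B_{c\f}\ =\ i\gamma\,\p_t+D+ic\,\f\qquad\text{in }\ L^2(S^1\times M,E\otimes\CC^k).
\]
It is Fredholm once $c$ exceeds a constant depending only on the bounds for $\f$, $d\f$ and $\f^{-1}$. It is then invertible if $K_0=\emptyset$ (see \eqref{E:coercive}). We always take $c$ this large, so the index does not depend on $c$. In the spectral flow, an eigenvalue crossing zero upwards counts as $+1$.

\begin{theorem}\label{T:main}
Let $D$ satisfy Assumption~\ref{A:1}.
\begin{enumerate}
\item If $f$ is a symbol with $\kappa(f)<1$, then $T_f$ is Fredholm.
\item Let $\f$ be a loop of symbols such that, for every $t$, $\kappa(f_t)\le1$ and $T_{f_t}$ is Fredholm. Then
\[
  \spf(T^+_{f_t})-\spf(T^-_{f_t})\ =\ \ind\B_{c\f}.
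\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{S:prmain}.

\begin{corollary}\label{C:gap}
Suppose that zero is not an accumulation point of the spectrum of $D$. Let $\delta\in(0,\infty]$ be the distance from zero to $\sigma_{\rm ess}(D)\setminus\{0\}$. Then
\begin{equation}\label{E:gap}
  \kappa(f)\ \le\ \delta^{-1}\limsup_{x\to\infty}\ell_f(x).
\end{equation}
Hence \eqref{E:main} holds if $\limsup\ell_{f_t}<\delta$ for all $t$. It also holds if $\limsup\ell_{f_t}\le\delta$ and $T_{f_t}$ is Fredholm for all $t$.
\end{corollary}

\begin{proof}
For $0<\delta'<\delta$, the spectral projection $\Pi$ of $D$ for $\{0<|\mu|<\delta'\}$ has finite rank. For $w\in\W$ we have $\|w-\Pi w\|\le\|Dw\|/\delta'$ and $\|\Pi w\|_{M\setminus K}\le\eta_K\|Dw\|$, where $\eta_K\to0$ as $K$ exhausts $M$. This gives \eqref{E:gap}.
\end{proof}

Braverman's theorem is the case $\limsup\ell_{f_t}=0$ of this corollary.

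\subsection{The even dimensional case}
Let $\dim M$ be even. Let $N$ be the boundary of a smooth compact domain outside whose interior $\f$ is invertible, and let $\F_+$ be the positive eigenbundle of $\f$ over $S^1\times N$. The Callias index theorem \cite{Ang,Bu95} gives
\begin{equation}\label{E:cohom}
  \ind\B_{c\f}\ =\ \pm\int_{S^1\times N}\hat A(M)\,\ch(E/S)\,\ch(\F_+),
\end{equation}
where $\ch(E/S)$ is the relative Chern character, and the sign depends only on $\dim M$ and on orientation conventions; cf.\ the proof of \cite[Corollary~2.14]{Br}. So Theorem~\ref{T:main} yields a cohomological formula for the spectral flow.

\subsection{An example without a gap}
Let $D$ be the Dirac operator on $\RR^2$ with magnetic field $B=(1+|x|^2)^{-b}$, $0<b<1$, graded so that $D^+D^--D^-D^+=2B$. Since $B\to0$, the spectrum of $D$ is $\RR$. Put $\rho=\sqrt{2B}$. Then $\|\rho w\|\le\|Dw\|$ for sections $w$ of $E^-$, and $|d\rho|\le\theta\rho^2$ with $\theta=1/\sqrt2$.

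For sections of $E^+$ we use a weighted estimate of Donnelly--Fefferman type \cite{DF}. Let $u\in\W$ be such a section. Put $w=(D^2+\epsilon)^{-1}Du$, $X=D(\rho w)$ and $Y=\cl(d\rho)w$. Then $\|\rho^2w\|\le\|X\|$ and $\|Y\|\le\theta\|X\|$, so
\[
  \|Du\|\,\|X\|\ \ge\ \RE\la Du,\rho^2w\ra\ \ge\ \RE\la X-Y,X+Y\ra\ \ge\ (1-\theta^2)\|X\|^2 .
\]
Hence $\|\rho Dw\|=\|X-Y\|\le\|Du\|/(1-\theta)$. As $\epsilon\to0$ we have $Dw\to u$. Therefore $(1-\theta)\|\rho\psi\|\le\|D\psi\|$ for all $\psi\in\W$.

Thus Assumption~\ref{A:1} holds, and $\kappa(f)=0$ whenever $|df|=o(|x|^{-b})$. This includes the loops $G_t$ of \S\ref{SS:Fock}, whose spectral flow takes every integer value.

\subsection{Transversal symbols}
Theorem~\ref{T:main} will be deduced from a criterion in which Assumption~\ref{A:1} plays no role. A \emph{Weyl sequence} for a symbol $f$ consists of numbers $\lambda_n$ with $\inf\lambda_n>0$ and unit vectors $\psi_n\in\dom D$ such that
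\[
  \psi_n\to0\ \text{ weakly},\qquad \|(\lambda_nD+\gamma f)\psi_n\|\to0 .
\]
We call $f$ \emph{transversal} if it has no Weyl sequence.

Along a Weyl sequence $\lambda_n\|D\psi_n\|$ is bounded, so $\psi_n$, $P\psi_n$ and $Q\psi_n$ tend to zero locally. It follows that $\liminf\|f\psi_n\|>0$. Using \eqref{E:square} we also get
\begin{equation}\label{E:Weyl}
  \lambda_n\|D\psi_n\|=\|f\psi_n\|+o(1),\qquad
  \lambda_n\la\gamma W_f\psi_n,\psi_n\ra=2\|f\psi_n\|^2+o(1).
\end{equation}

\begin{theorem}\label{T:criterion}
Let $D$ be any graded Dirac operator on a complete manifold, and let $\f$ be a loop of transversal symbols. Then all $T_{f_t}$ are Fredholm and \eqref{E:main} holds.
\end{theorem}

The proof is in Section~\ref{S:prcriterion}.

\section{Optimality of the constant}\label{S:sharp}

\subsection{A loop on the Fock space}\label{SS:Fock}
On $\CC$, with coordinate $z=\xi+i\zeta$, consider the Dirac operator $D_\CC^\pm=\pm\p_\xi+i\p_\zeta+\xi$ with constant magnetic field. We have $D_\CC^+D_\CC^-=D_\CC^-D_\CC^++2$. The kernel $\HH_\CC$ is even and infinite-dimensional, and the rest of the spectrum lies outside $(-\sqrt2,\sqrt2)$.

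Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices. Choose a smooth map $\nu:S^1\times\CC\to\RR^3$ with $|\nu|\le1$, such that $\nu(t,z)=\nu_\infty(t,z/|z|)$ for $|z|\ge1$, where $\nu_\infty:S^1\times S^1\to S^2$. Put $G_t=\nu(t,\cdot)\cdot\tau$. By Corollary~\ref{C:gap} and \eqref{E:cohom}, the Toeplitz operators $T_{G_t}$ on $\HH_\CC\otimes\CC^2$ are Fredholm, with spectral flow $\pm\deg\nu_\infty$. Given $d\in\ZZ$, we choose $\nu$ so that $\spf(T_{G_t})=d$.

Below, $M=Y\times\CC$ for a closed surface $Y$, and $D=D_Y\otimes1+\gamma_Y\otimes D_\CC$. Then $D^2=D_Y^2\otimes 1+1\otimes D_\CC^2$ and $\HH^\pm=\ker D_Y^\pm\otimes\HH_\CC\otimes\CC^2$.

\begin{theorem}\label{T:sharp}
Let $\varepsilon>0$ and $d\in\ZZ$. There are a Dirac operator on $\mathbb T^2\times\CC$ with a gap $\delta$, and a loop of symbols with $\limsup\ell_{f_t}<(1+\varepsilon)\delta$, and hence $\kappa(f_t)<1+\varepsilon$, such that all $T_{f_t}$ are Fredholm and
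\[
  \spf(T^+_{f_t})-\spf(T^-_{f_t})=d,\qquad\ind\B_{c\f}=0 .
\]
There are also a Dirac operator with a gap and a symbol with $\kappa(f)=1$ for which $T_f$ is not Fredholm.
\end{theorem}

\begin{proof}
Let $Y=(\RR/2\pi\ZZ)^2$, with coordinates $(x,y)$. For small $\eta\ge0$ put
\[
  D_Y^\pm=\pm\p_x+i\p_y-\eta\sin x .
\]
This is the Dirac operator of the unitary connection $d+i\eta\sin x\,dy$. The kernel of $D_Y^\pm$ is spanned by $e^{\mp\eta\cos x}$. For $\eta=0$ the nonzero eigenvalues of $D_Y$ have modulus at least $1$, and the perturbation has norm $\eta$. So $D_Y$, and therefore $D$, has a gap $\delta\ge1-\eta$.

Let $f_0=\tau_1\cos x+\tau_2\sin x$. Then $f_0^2=1$ and $\|W_{f_0}\|=1$ everywhere. The mean of $f_0$ with respect to the weight $e^{\mp2\eta\cos x}$ is $\mp\beta\tau_1$, where $\beta>0$ for $\eta>0$, and $\beta\to0$ as $\eta\to0$. For $\eta=0$ we get $T_{f_0}=0$ on an infinite-dimensional space. Here $\kappa(f_0)\le1$ by \eqref{E:gap}, and equality holds by Theorem~\ref{T:main}(1). This proves the last assertion.

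For $\eta>0$ put $f_t=f_0+\beta(\tau_1+G_t)$. Identifying $\HH^\pm$ with $\HH_\CC\otimes\CC^2$, we have
\[
  T^+_{f_t}=\beta\,T_{G_t},\qquad T^-_{f_t}=\beta\,(2\tau_1+T_{G_t}).
\]
The first loop has spectral flow $d$. The second is invertible, because $\|T_{G_t}\|\le1$. The symbol $f_t$ is invertible on all of $M$, with $\|f_t^{-1}\|\le(1-2\beta)^{-1}$, so $\ind\B_{c\f}=0$. Finally, $dG_t\to0$ at infinity, so $\limsup\ell_{f_t}\le(1-2\beta)^{-1}$. It remains to take $\eta$ small.
\end{proof}

In this example both $\HH^+$ and $\HH^-$ are nonzero. When $\HH^-=0$ one can go further.

\begin{theorem}\label{T:sqrt2}
Let $D$ satisfy Assumption~\ref{A:1}, and suppose $\HH^-=0$. Let $\f$ be a loop of symbols with $\f^2=1$ outside a compact set and $\kappa(f_t)<\sqrt2$ for all $t$. Then all $T_{f_t}$ are Fredholm and $\spf(T_{f_t})=\ind\B_{c\f}$. For every constant larger than $\sqrt2$ the formula can fail, even if all $T_{f_t}$ are Fredholm.
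\end{theorem}

\begin{proof}
We show that $f=f_t$ is transversal, by testing the equation against $fw$ as in the $T$-coercivity method \cite{BCZ}. Let $u_n$ and $w_n$ be the even and odd parts of a Weyl sequence, and put $v_n=\lambda_nw_n$. Both $v_n$ and $fv_n$ lie in $\W$, and
\begin{equation}\label{E:two}
  fu_n+Dv_n\to0,\qquad \lambda_nDu_n-fw_n\to0 .
\end{equation}
By Assumption~\ref{A:1} and the local elliptic estimate, the map $Dw\mapsto w|_K$, $w\in\W$, is compact. Since $Dv_n\to0$ weakly, $v_n\to0$ locally.

Choose $K$ so that $f^2=1$ outside $K$ and $\kappa_K:=\kappa_K(f)<\sqrt2$. Outside $K$ we have $|fv_n|=|v_n|$ and $\|W_f\|=\ell_f$. Hence $W_fv_n$ and $Dfv_n$ are bounded, and
\[
  \|W_fv_n\|^2\ \le\ \tfrac12\kappa_K^2\big(\|Dv_n\|^2+\|Dfv_n\|^2\big)+o(1).
\]
The first relation in \eqref{E:two} gives $u_n+fDv_n\to0$. It also shows that $\|Dv_n\|$ and $\|fDv_n\|$ both equal $\|u_n\|+o(1)$. Pairing the second relation with $fw_n$, we get $\RE\la fDv_n,Dfv_n\ra+\|w_n\|^2\to0$. On the other hand,
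\[
  2\RE\la fDv_n,Dfv_n\ra=\|fDv_n\|^2+\|Dfv_n\|^2-\|W_fv_n\|^2\ \ge\ \big(1-\tfrac12\kappa_K^2\big)\|u_n\|^2-o(1).
\]
So $u_n\to0$ and $w_n\to0$, a contradiction. Now apply Theorem~\ref{T:criterion}.

For the last assertion let $Y=S^2\subset\RR^3$ and $D_Y=\sqrt2(\op+\op^*)$ on $(0,\bullet)$-forms. The kernel of $D_Y$ consists of the constant functions, and $D_Y^2$ acts on functions as the Laplacian. So $\HH^-=0$ and $\delta=\sqrt2$. For $p\in S^2$ and small $\eta>0$ put
\[
  f_t(p,z)=\frac{p+\eta\,\nu(t,z)}{|p+\eta\,\nu(t,z)|}\cdot\tau .
\]
Then $\f^2=1$ everywhere, so $\ind\B_{c\f}=0$. Also $\limsup\ell_{f_t}\le2+O(\eta)$, so $\kappa(f_t)\le\sqrt2+O(\eta)$. The mean of $f_t$ over $S^2$ is $\frac23\eta\,G_t+O(\eta^2)$, uniformly in $(t,z)$. Thus $T_{f_t}=\frac23\eta\,(T_{G_t}+O(\eta))$ is a loop of Fredholm operators with spectral flow $d$.
\end{proof}

\section{A family of Toeplitz operators on a pseudoconvex domain}\label{S:domain}

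\subsection{Weighted Bergman spaces}
Let $\Omega\subset\CC^n$ be a pseudoconvex domain. It may be unbounded, and its boundary need not be regular. Let $\phi$ be a smooth strictly plurisubharmonic function on $\Omega$, and let $A^2_\phi$ be the space of holomorphic functions in $L^2(\Omega,e^{-\phi})$. In this section $T_f$ is the compression of $f$ to $A^2_\phi\otimes\CC^k$.

If the Levi form of $\phi$ at a point is $\sum\theta_j\,dz_j\otimes d\bar z_j$, we put $|\alpha|_\phi^2=\sum\theta_j^{-1}|\alpha_j|^2$ for a $\CC^k$-valued form $\alpha=\sum\alpha_jd\bar z_j$. This is the norm in H\"ormander's estimate \cite{Hor}.

\begin{theorem}[Generalized bulk-edge correspondence]\label{T:domain}
Let $\f:S^1\times\Omega\to\Herm(k)$ be smooth, with $\f$ and $\p_t\f$ bounded. Suppose there are a compact set $K\subset\Omega$ and $\beta<1$ such that, outside $S^1\times K$, the inverse $\f^{-1}$ exists and is bounded, and
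\begin{equation}\label{E:Hor}
  |(\op f_t)v|_\phi\ \le\ \beta\,|f_tv|,\qquad v\in\CC^k .
\end{equation}
Then all $T_{f_t}$ are Fredholm, and with $N$ and $\F_+$ as in \eqref{E:cohom},
\begin{equation}\label{E:bulkedge}
  \spf(T_{f_t})\ =\ \pm\int_{S^1\times N}\ch(\F_+).
\end{equation}
The sign depends only on $n$ and on orientation conventions.
\end{theorem}

\begin{proof}
Choose a complete K\"ahler metric $\omega\ge i\p\op\phi$ on $\Omega$. By \eqref{E:Hor}, $\op f_t$ and its adjoint $\p f_t$ are bounded in this metric, so $\f$ is a loop of symbols. Let $E=\Lambda^{n,\bullet}T^*\Omega$, with its metric multiplied by $e^{-\phi}$, and let $D=\op+\op^*$. This is the Dirac operator of $E$ up to a factor $\sqrt2$, which affects neither the kernel nor transversality.

At a given point take $\omega$-orthonormal coordinates which diagonalize the Levi form. Write $\psi=\sum_J\psi_J\,dz\wedge d\bar z_J$ and put $q(\psi)=\sum_J\sum_{j\in J}\theta_j|\psi_J|^2$, the weight being included in the norms. The Bochner--Kodaira--Nakano inequality on a complete K\"ahler manifold \cite[Chapters~VII, VIII]{Dem} states that
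\[
  \|D\psi\|^2\ \ge\ \int_\Omega q(\psi),\qquad\psi\in\dom D .
\]
So $\HH$ consists of the square-integrable holomorphic $(n,0)$-forms. That is, $\HH^-=0$ and $\HH^+=A^2_\phi\otimes\CC^k$.

For $f=f_t$ we have $W_f=\op f\wedge{}-(\op f\wedge{})^*$. Therefore, pointwise,
\[
  |\la\gamma W_f\psi,\psi\ra|\ \le\ 2\sum_J\sum_{j\in J}\Big|\frac{\p f}{\p\bar z_j}\psi_{J\setminus j}\Big|\,|\psi_J|
  \ \le\ 2\Big(\sum_I|(\op f)\psi_I|_\phi^2\Big)^{1/2}q(\psi)^{1/2}.
\]
Integration gives $|\la\gamma W_f\psi,\psi\ra|\le2\big(\beta\|f\psi\|+C\|\psi\|_K\big)\|D\psi\|$. Along a Weyl sequence, this and \eqref{E:Weyl} would force $(1-\beta)\|f\psi\|^2\to0$, which is impossible. Hence $f_t$ is transversal. The result follows from Theorem~\ref{T:criterion} and \eqref{E:cohom}, since $T\Omega$ and the twisting line bundle are trivial.
\end{proof}

We do not claim that the bound $\beta<1$ is optimal. Taking the weights used by Kohn \cite{Kohn}, we obtain the following.

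\begin{corollary}
Let $\Omega$ be any bounded pseudoconvex domain. Let $\f$ be Hermitian and smooth near $S^1\times\overline\Omega$, and invertible on $S^1\times\p\Omega$. Then \eqref{E:bulkedge} holds for $\phi=a|z|^2$ whenever
\[
  a\ >\ \max_{S^1\times\p\Omega}\Big\|\sum_j\f^{-1}\frac{\p\f}{\p z_j}\frac{\p\f}{\p\bar z_j}\f^{-1}\Big\| .
\]
\end{corollary}

\section{Proof of Theorem~\ref{T:criterion}}\label{S:prcriterion}

We first express $\ind\B_{c\f}$ as a spectral flow. We then write that spectral flow as a winding number and pass to the limit $\lambda\to\infty$.

\subsection{The index as a spectral flow}
We use the spectral flow theorem in the following form \cite[Theorem~7.4]{APS}, \cite{RS}, \cite[\S8]{KL}. Let $V\subset H$ be a densely and compactly embedded Hilbert space. Let $A_t$ be a loop of self-adjoint operators with domain $V$, which is norm continuous and weakly $C^1$ as a loop of operators $V\to H$. Then $\p_t+A_t$, with domain $H^1(S^1,H)\cap L^2(S^1,V)$, is Fredholm of index $\spf(A_t)$.

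The next lemma is known in $KK$-theoretic form, cf.\ \cite{vdD} and the appendix to \cite{Br}. We include a proof which fixes the sign.

\begin{lemma}\label{L:ind}
For large $c$ the operators $D+c\gamma f_t$ are Fredholm, and $\ind\B_{c\f}=\spf(D+c\gamma f_t)$.
\end{lemma}

\begin{proof}
Let $U$ be $1$ on $E^+$ and $i$ on $E^-$. Then $\B_{c\f}=i\gamma\,U(\p_t+D+c\gamma f_t)U^*$.

Choose a smooth proper function $h\ge1$ on $M$ with $|dh|\le1$. For $0\le s\le1$ put $h_s=h/(1+s(h-1))$. Then $h_0=h$, $h_1=1$, and
\[
  h_s\ge1,\qquad|dh_s|\le1,\qquad|h_s-h_{s'}|\le|s-s'|\,h_sh_{s'} .
\]
Let $A_{t,s}=D+c\gamma h_sf_t$ and $L_s=\p_t+A_{t,s}$. By completeness, their minimal and maximal domains agree. We have $|d(h_s\f)|\le Ch_s$, and $\f^{-1}$ is bounded outside $S^1\times K_0$. Expanding the squares as in \eqref{E:square}, we find for large $c$, uniformly in $t$ and $s$,
\begin{equation}\label{E:coercive}
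\begin{aligned}
  \|A_{t,s}\psi\|^2&\ \ge\ \|D\psi\|^2+\|h_s\psi\|^2-C\|\psi\|^2_{K_0},\\
  \|(\pm\p_t+A_{t,s})\psi\|^2&\ \ge\ \|\p_t\psi\|^2+\|D\psi\|^2+\|h_s\psi\|^2-C\|\psi\|^2_{S^1\times K_0}.
\end{aligned}
\end{equation}
So $A_{t,s}$ and $L_s$ are Fredholm, and $h_s(A_{t,s}\pm i)^{-1}$ is uniformly bounded. The resolvent identity now shows that $(A_{t,s}+i)^{-1}$ is Lipschitz in $(t,s)$. In the same way, the resolvent of $\left(\begin{smallmatrix}0&L_s^*\\L_s&0\end{smallmatrix}\right)$ is Lipschitz in $s$. Therefore $\spf(A_{t,s})$ and $\ind L_s$ do not depend on $s$, by \cite[\S2.1]{BLP} and \cite[Theorem~IV.5.17]{Kato}.

For $s=0$ the domain of $A_{t,0}$ is $V=\dom D\cap\dom h$, which embeds compactly in $H$. The spectral flow theorem gives $\ind L_0=\spf(A_{t,0})$. The case $s=1$ is the lemma.
\end{proof}

\subsection{The spectral flow as a winding number}
Consider the space of unitaries $U$ for which $1+U$ is Fredholm. The winding number of the determinant, defined on loops with $U-1$ of finite rank, extends to a homotopy invariant of all loops in this space. The spectral flow of a norm-resolvent continuous loop $A_t$ is this invariant of the loop $(A_t-i)(A_t+i)^{-1}$; see \cite[\S2.1]{BLP}.

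\begin{lemma}\label{L:det}
Let $A_t$ be a norm-resolvent continuous loop of self-adjoint operators. Let $R\ge0$ have finite rank, and suppose that all $A_t\pm iR$ are invertible. Then the $A_t$ are Fredholm, and $\spf(A_t)$ is the winding number of the unimodular function
\[
  t\ \mapsto\ \det\big(1-2iR(A_t+iR)^{-1}\big).
\]
\end{lemma}

\begin{proof}
The $A_t$ are finite rank perturbations of invertible operators, hence Fredholm. Put $R_s=(1-s)R+s$ for $0\le s\le1$. The inverse $Z=(A_t+iR_s)^{-1}$ exists and is norm continuous in $(t,s)$. It satisfies $Z-Z^*=-2iZ^*R_sZ=-2iZR_sZ^*$. Hence
\[
  U_{t,s}\ =\ 1-2iR_s^{1/2}ZR_s^{1/2}
\]
is unitary; it is the Liv\v sic characteristic function of $A_t+iR_s$ at zero. Recall that $1-XY$ is Fredholm if and only if $1-YX$ is. Since $1-iR_sZ=A_tZ$ is Fredholm, so is $\frac12(1+U_{t,s})$.

Now $U_{t,1}$ is the Cayley transform of $A_t$. The operator $U_{t,0}-1$ has finite rank, and $\det U_{t,0}$ is the function in the statement.
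\end{proof}

\subsection{Proof of Theorem~\ref{T:criterion}}
Fix $c$ as in Lemma~\ref{L:ind}. Put $A_{t,\lambda}=\lambda D+\gamma f_t$ for $\lambda\ge1/c$. We claim that there are a finite rank orthogonal projection $\Pi$ and $\epsilon>0$ such that
\begin{equation}\label{E:uniform}
  \|A_{t,\lambda}\psi\|+\|\Pi\psi\|\ \ge\ \epsilon\|\psi\|\qquad\text{for all }t,\ \lambda\ge1/c,\ \psi\in\dom D .
\end{equation}
If not, take finite rank projections $\Pi_n$ increasing to $1$, and unit vectors $\psi_n$ with $\|A_{t_n,\lambda_n}\psi_n\|+\|\Pi_n\psi_n\|\to0$. Then $\psi_n\to0$ weakly. We may assume $t_n\to t$, so that $f_{t_n}\to f_t$ uniformly. This gives a Weyl sequence for $f_t$, contrary to the hypothesis.

Let $\psi$ be a unit vector and $\eta=\|(A_{t,\lambda}\pm i\Pi)\psi\|$. Taking the imaginary part of the inner product with $\psi$ gives $\|\Pi\psi\|^2\le\eta$. So \eqref{E:uniform} yields $\epsilon\le\eta+2\sqrt\eta$. The two operators $A_{t,\lambda}\pm i\Pi$ are adjoint to each other, so they are invertible, with uniformly bounded inverses. By Lemma~\ref{L:det}, the function
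\[
  S(t,\lambda)\ =\ \det\big(1-2i\Pi(A_{t,\lambda}+i\Pi)^{-1}\Pi\big)
\]
has winding number $\spf(A_{t,\lambda})$ in $t$. It is continuous in $(t,\lambda)$.

Put $R=P\Pi|_\HH$. Let $y\in H$, $t_n\to t$ and $\lambda_n\to\infty$. The vectors $\psi_n=(A_{t_n,\lambda_n}\pm i\Pi)^{-1}y$ are bounded, and $\|D\psi_n\|=O(1/\lambda_n)$. So every weak limit point $u$ of $\psi_n$ lies in $\HH$. Applying $P$ to the equation for $\psi_n$ and passing to the limit, we get
\[
  (\gamma T_{f_t}\pm iR)\,u\ =\ Py .
\]
Thus both operators $\gamma T_{f_t}\pm iR$ are surjective. Being adjoint to each other, they are invertible. In particular $T_{f_t}$ is Fredholm, the limit point $u$ is unique, and
\[
  (A_{t_n,\lambda_n}+i\Pi)^{-1}\ \longrightarrow\ (\gamma T_{f_t}+iR)^{-1}P\qquad\text{weakly}.
\]
Since $\Pi$ has finite rank, $S$ extends continuously to $S^1\times[1/c,\infty]$, with
\[
  S(t,\infty)=\det\big(1-2i\Pi(\gamma T_{f_t}+iR)^{-1}P\Pi\big)={\det}_\HH\big(1-2iR(\gamma T_{f_t}+iR)^{-1}\big).
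\]
By Lemma~\ref{L:det}, the winding number of $S(\cdot,\infty)$ is $\spf(\gamma T_{f_t})=\spf(T^+_{f_t})-\spf(T^-_{f_t})$. By Lemma~\ref{L:ind}, that of $S(\cdot,1/c)$ is $\ind\B_{c\f}$. The two winding numbers are equal.\hfill$\square$

\section{Proof of Theorem~\ref{T:main}}\label{S:prmain}

We deform $f$ linearly to its sign. We show that the Toeplitz operators stay Fredholm along the way, and that the sign is transversal.

\subsection{A matrix inequality}
Let $f$ be an invertible Hermitian operator on a finite-dimensional Hilbert space, with spectral projections $p_\mu$. For an operator $W$ and a smooth real function $\theta$ on $\RR\setminus\{0\}$ put
\begin{equation}\label{E:DK}
  W[\theta]\ =\ \sum_{\mu,\nu}\frac{\theta(\nu)-\theta(\mu)}{\nu-\mu}\,p_\nu Wp_\mu ,
\end{equation}
where the quotient means $\theta'(\mu)$ if $\nu=\mu$. By the Daleckii--Krein formula \cite[\S V.3]{Bha}, this is the complex linear extension of the differential of $f\mapsto\theta(f)$. So it is continuous in $(f,W)$, and for a symbol $f$ we have $W_{\theta(f)}=W_f[\theta]$ outside $K_0$.

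\begin{lemma}\label{L:matrix}
Fix the space, numbers $0<m\le m'$ and $s\in[0,1]$, and put $g(x)=(1-s)x+s\sgn x$. Suppose that $m\le|f|\le m'$, $W^*=-W$ and $\|f^{-1}W\|\le1$. Then the following hold for every vector $v$.
\begin{enumerate}
\item $\Delta:=|g(f)v|^2-|W[g]v|^2\ge0$.
\item If $s>0$ and $\theta$ is even, then for every $\eta>0$ there is $C_\eta$, independent of $f$, $W$ and $v$, such that $|W[\theta]v|^2\le\eta|v|^2+C_\eta\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=|f|$, $\sigma=\sgn f$, $W'=W[\sgn]$ and $B=a^{-1/2}Wa^{-1/2}$. Taking adjoints gives $\|Wa^{-1}\|\le1$. The operator $B$ is normal and similar to $Wa^{-1}$, so $\|B\|\le1$.

We use the integral solution of the Lyapunov equation, cf.\ \cite[\S VII.2]{Bha}. Let $V_r=(2a)^{1/2}e^{-ra}$, so that $\int_0^\infty V_r^2\,dr=1$. By the Cauchy--Schwarz inequality, the map
\[
  \Phi(X)\ =\ \frac12\int_0^\infty V_r\,(X-\sigma X\sigma)\,V_r\,dr
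\]
does not increase the operator norm. It multiplies the block $p_\nu Xp_\mu$ by $2|\mu\nu|^{1/2}/(|\mu|+|\nu|)$ if $\mu\nu<0$, and by $0$ otherwise. Comparison with \eqref{E:DK} gives
\[
  W'=\Phi(B),\qquad a^{1/2}W'a^{-1/2}=\Phi(Wa^{-1}).
\]
So both operators have norm at most $1$. Hence
\[
  |Wv|\le|av|,\qquad|W'v|\le|v|,\qquad
  |\la Wv,W'v\ra|=|\la Ba^{1/2}v,a^{1/2}W'v\ra|\le|a^{1/2}v|^2 .
\]
Now $W[g]=(1-s)W+sW'$ and $|g(f)v|=|((1-s)a+s)v|$. Expanding both squares, we obtain
\[
  \Delta\ \ge\ s^2\big(|v|^2-|W'v|^2\big)\ \ge\ 0 ,
\]
which proves (1).

Suppose that $s>0$ and $\Delta=0$. Then $y=W'v$ satisfies $|y|=|v|$. Since $\la\Phi(B)v,y\ra=|y|^2$,
\[
  \int_0^\infty\big(|BV_rv-V_ry|^2+|B\sigma V_rv+\sigma V_ry|^2\big)\,dr\ \le\ 2|v|^2+2|y|^2-4|y|^2\ =\ 0 .
\]
Thus $B(1\pm\sigma)V_rv=(1\mp\sigma)V_ry$ for all $r$. Exponentials with distinct rates are linearly independent, so $Bp_\mu v=p_{-\mu}y$ for each $\mu$. Hence $Wp_\mu v$ lies in the range of $p_{-\mu}$. By \eqref{E:DK}, $W[\theta]v=0$ for every even $\theta$.

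The triples $(f,W,v)$ satisfying the hypotheses, with $|v|=1$, form a compact set. On it $\Delta$ and $|W[\theta]v|^2$ are continuous, and the second function vanishes wherever the first does. This proves (2).
\end{proof}

\subsection{Deforming the symbol to its sign}
From now on Assumption~\ref{A:1} is in force. Let $f$ be a symbol with $|f|\ge m>0$ on $X=M\setminus K_0$. Fix a smooth real function $\varphi$ on $\RR$ with $\varphi(x)=\sgn x$ for $|x|\ge m/2$, and put
\[
  \sigma=\varphi(f),\qquad g_s=(1-s)f+s\sigma,\qquad0\le s\le1 .
\]
These are symbols, with bounds uniform in $s$.

For $b=\theta(f)$, define $\widehat W_b=\ell_f^{-1}W_b$ on $X$. Where $\ell_f=0$ we have $W_b=0$, and we put $\widehat W_b=0$. Lemma~\ref{L:matrix} applies at every point of $X$ with $W=\widehat W_f$. It gives
\begin{equation}\label{E:pointwise}
  |\widehat W_{g_s}v|\le|g_sv|\quad\text{on }X,\qquad\text{and in particular}\qquad\|W_\sigma\|\le\ell_f\quad\text{on }X .
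\end{equation}

\begin{lemma}\label{L:Fredholm}
Suppose that $\kappa(f)<1$, or that $\kappa(f)=1$ and $T_f$ is Fredholm. Then $T_{g_s}$ is Fredholm for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $b=\theta(f)$ with $\theta$ smooth on $\RR$. For $u\in\HH$, $w\in\W$ and compact $K\supset K_0$,
\[
  |\la bu,Dw\ra|=|\la W_bu,w\ra|\ \le\ \big(C\,C_K\|u\|_K+\kappa_K(f)\,\|\widehat W_bu\|_X\big)\,\|Dw\| .
\]
Since $D\W$ is dense in $\HH^\perp$, the bracket bounds $\|Qbu\|$. A weakly null sequence $u_n\in\HH$ tends to zero locally, so it satisfies
\begin{equation}\label{E:Hankel}
  \limsup\|Qbu_n\|\ \le\ \kappa(f)\,\limsup\|\widehat W_bu_n\|_X .
\end{equation}

Suppose that $T_g$ is not Fredholm for some $g=g_s$. As $T_g$ is self-adjoint, there are weakly null unit vectors $u_n\in\HH$ with $Pgu_n\to0$. After passing to a subsequence, $\|gu_n\|\to r>0$ and $\|\widehat W_gu_n\|_X\to r'$. Then $\|Qgu_n\|\to r$. By \eqref{E:Hankel} and \eqref{E:pointwise},
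\[
  r\ \le\ \kappa(f)\,r'\ \le\ \kappa(f)\,r .
\]
This is impossible if $\kappa(f)<1$. So $\kappa(f)=1$ and $r'=r$. Also $s>0$, because $T_f$ is Fredholm.

Choose a smooth even function $\theta$ with $\theta(x)=1-s+s/|x|$ for $|x|\ge m/2$, and put $b=\theta(f)$. On $X$ we have $fb=g$, and $b^{-1}$ is bounded there. Since $r'=r$,
\[
  \int_X\big(|gu_n|^2-|\widehat W_gu_n|^2\big)\ \to\ 0 .
\]
Integrating Lemma~\ref{L:matrix}(2) and letting $\eta\to0$, we get $\|\widehat W_bu_n\|_X\to0$. So $Qbu_n\to0$ by \eqref{E:Hankel}. The vectors $Pbu_n$ are therefore weakly null and have norms bounded away from zero for large $n$. But
\[
  T_fPbu_n\ =\ Pfbu_n+o(1)\ =\ Pgu_n+o(1)\ \to\ 0 .
\]
This contradicts the Fredholm property of $T_f$.
\end{proof}

\begin{lemma}\label{L:transversal}
If $\kappa(f)\le1$ and $T_\sigma$ is Fredholm, then $\sigma$ is transversal.
\end{lemma}

\begin{proof}
Let $(\lambda_n,\psi_n)$ be a Weyl sequence for $\sigma$. Put $u_n=P\psi_n$ and $w_n=Q\psi_n\in\W$. Since $\sigma^2=1$ on $X$, we have $\|\sigma\psi_n\|\to1$. So \eqref{E:Weyl} gives
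\[
  \lambda_n\|Dw_n\|\to1,\qquad\lambda_n\la\gamma W_\sigma\psi_n,\psi_n\ra\to2 .
\]
We have $\la\gamma W_\sigma u_n,u_n\ra=0$, because $W_\sigma=[D,\sigma]$ and $Du_n=0$. By Assumption~\ref{A:1} and \eqref{E:pointwise}, for every compact $K\supset K_0$,
\begin{align*}
  \la\gamma W_\sigma\psi_n,\psi_n\ra&\ =\ \RE\la\gamma W_\sigma w_n,\,w_n+2u_n\ra\\
  &\ \le\ \|Dw_n\|\,\big(C\,C_K\|w_n+2u_n\|_K+\kappa_K(f)\,\|w_n+2u_n\|\big).
\end{align*}
The first term in the bracket tends to zero, and $\|w_n+2u_n\|^2=4-3\|w_n\|^2$. Multiply by $\lambda_n$, let $n\to\infty$, and take the infimum over $K$. This gives
\[
  2\ \le\ \kappa(f)\,\liminf\big(4-3\|w_n\|^2\big)^{1/2}.
\]
As $\kappa(f)\le1$, it follows that $w_n\to0$. Then $\|u_n\|\to1$, $u_n\to0$ weakly, and
\[
  \gamma T_\sigma u_n\ =\ P(\lambda_nD+\gamma\sigma)\psi_n-P\gamma\sigma w_n\ \to\ 0 .
\]
This contradicts the Fredholm property of $T_\sigma$.
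\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Part (1) is the case $s=0$ of Lemma~\ref{L:Fredholm}.

For part (2), use the same $K_0$, $m$ and $\varphi$ for all $t$, and put $\mathbf g_s=(1-s)\f+s\varphi(\f)$. This is a norm continuous homotopy of loops of symbols, with uniform bounds. So $\B_{c\mathbf g_s}$ is Fredholm for one large $c$ and all $s$, and its index does not depend on $s$. By Lemma~\ref{L:Fredholm}, all the Toeplitz operators along the homotopy are Fredholm, so the left-hand side of \eqref{E:main} does not depend on $s$ either.

At $s=1$ the symbols $\varphi(f_t)$ are transversal by Lemma~\ref{L:transversal}. Theorem~\ref{T:criterion} gives \eqref{E:main} for $\mathbf g_1$, and hence for $\mathbf g_0=\f$.\hfill$\square$

\end{document}
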